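\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Abelian subgroups, Euler characteristics and actions of $\SAut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^r$ be a connected manifold whose Euler characteristic is not divisible
by $6$. We give a short proof that $\SAut(F_n)$, and hence $\SL_n(\Z)$, has no
nontrivial action on $M$ by homeomorphisms when $n\geq r+2$. This is a theorem
of Ye when $M$ is orientable or $3\nmid\chi(M)$. The proof given here needs no
orientability assumption and does not use cohomology manifolds.
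\end{abstract}

\section{Introduction}

The group $\SL_n(\Z)$ permutes the rays of $\mathbb{R}^n$, and so acts on the
sphere $S^{n-1}$. The topological form of Zimmer's conjecture predicts that
compact manifolds of lower dimension admit only finite actions.

\begin{conjecture}\label{conj}
If $n\geq3$ and $M$ is a compact connected manifold of dimension $r<n-1$, then
every homomorphism $\SL_n(\Z)\to\mathrm{Homeo}(M)$ has finite image.
\end{conjecture}

The conjecture holds for the circle by Witte \cite{wi}, for tori by Weinberger
\cite{we} and for spheres by Bridson and Vogtmann \cite{bv}. Its analogue for
$C^2$ actions is a theorem of Brown, Fisher and Hurtado \cite{bfh}. Further
cases are surveyed in \cite{survey}.

Let $F_n$ be the free group of rank $n$, and let $\SAut(F_n)$ consist of the
automorphisms that have determinant $1$ on the abelianization. This group maps
onto $\SL_n(\Z)$. Ye \cite[Theorem 1.2]{ye} proved the following statement for
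orientable manifolds, and for all manifolds with $\chi(M)\not\equiv0\bmod3$.
The purpose of this note is to give a simpler proof, which treats all cases
together.

\begin{theorem}\label{main}
Let $M^r$ be a connected manifold, orientable or not, with
$\chi(M)\not\equiv0\bmod6$. If $n>r+1$, then every action of $\SAut(F_n)$ on
$M$ by homeomorphisms is trivial.
\end{theorem}

The proof compares two bounds for one invariant. If a finite abelian $p$-group
$A$ is a product of $a$ cyclic groups of order greater than $2$ and $b$ groups
of order $2$, put
\[
\delta(A)=2a+b.
\]
This is the least dimension of a faithful real representation of $A$. For
$p=2$ and for $p=3$, every nontrivial quotient of $\SAut(F_n)$ contains such a
group with $\delta(A)\geq n-1$ (Lemma \ref{quot}). On the other hand, if
$p\nmid\chi(M)$ and $A$ acts effectively on $M$, then $\delta(A)\leq r$
(Theorem \ref{bound}). The second bound comes from counting the linear factors
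of one polynomial.

The proof in \cite{ye} stratifies $M$ by the orders of stabilizers. It then
uses the theory of cohomology manifolds, Borel's dimension formula \cite{Bo},
the rank bound of Mann and Su \cite{ms}, and a refinement of that bound for
orientation-preserving $2$-groups. Its algebraic input is two propositions of
\cite{bv}, which depend on a presentation of $\SAut(F_n)$ and the simplicity of
$\SL_n(\Z/2)$, and the case $n=3$ is quoted separately. None of this is needed
here. Apart from basic algebraic topology, we assume Nielsen's generators for
$\SAut(F_n)$ and two textbook facts about general finite-dimensional spaces:
Floyd's congruence, which \cite{ye} also assumes, and the localization theorem.

Several ideas are borrowed. The use of torsion, the subgroup
$(\Z/3)^{[n/2]}$, the passage to transvections of order two and the use of
commutators to kill a transvection all come from Bridson and Vogtmann
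\cite{bv}. Splitting an equivariant Euler class into linear factors is the
method of Borel and Hsiang \cite{Bo,hs}, and Lemma \ref{local} is a form of
Smith's classical local theorem. Once a fixed point is found, Theorem
\ref{bound} is the abelian case of a theorem of Mundet i Riera
\cite[Theorem 3.2]{mu}, whose proof relies on Borel's formula and on work of
Dotzel and Hamrick \cite{dh}; we prove this case directly. The main change of
strategy is to use $(\Z/4)^{[n/2]}$ in place of the group of sign changes.
It lets one computation serve both primes, and it removes the need to keep
track of orientations at the prime $2$.

\begin{remark}
(i) The range of $n$ is sharp. For odd $n\geq3$, the group $\SAut(F_n)$ acts
nontrivially on $S^{n-1}$ and on $\mathbb{RP}^{n-1}$, whose Euler
characteristics are $2$ and $1$.

(ii) The manifolds covered here but not by \cite[Theorem 1.2]{ye} are the
non-orientable ones with $\chi\equiv3\bmod6$. An example is the product of
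$\mathbb{RP}^{2k}$ with a connected sum of five projective planes.
\end{remark}

\section{Proofs}

Manifolds are Hausdorff and second countable, and may be noncompact or have
boundary. Fix a prime $p$. Cohomology is Alexander--Spanier cohomology with
coefficients in $\Fp$, and $\chi(Y;\Fp)$ is defined when $H^*(Y)$ is
finite-dimensional. The hypothesis of Theorem \ref{main} is used only in the
following form: for $p=2$ or for $p=3$, the number $\chi(M;\Fp)$ is defined
and prime to $p$.

Let a finite $p$-group $A$ act on a pair of spaces $L$. The Borel equivariant
cohomology $H_A^*(L)$ is a module over the group cohomology $H^*(A)$, and there
is a natural spectral sequence $H^i(A;H^j(L))\Rightarrow H_A^{i+j}(L)$. If the
action is trivial, then $H_A^*(L)=H^*(A)\otimes H^*(L)$. Since a $p$-group acts
trivially on a line over $\Fp$, the spectral sequence gives:
\begin{itemize}
\item[$(*)$] If $H^*(L)$ is one-dimensional, lying in degree $d$, then
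$H_A^*(L)$ is a free $H^*(A)$-module of rank one. A class in $H_A^d(L)$ is a
generator if and only if its image in $H^d(L)$ is nonzero.
\end{itemize}

For an elementary abelian $p$-group $K$, the quotient of $H^*(K)$ by its
nilpotent elements is the polynomial algebra $S(K^*)$ on the dual vector space,
naturally in $K$. Linear forms have cohomological degree $1$ if $p=2$, and
degree $2$ if $p$ is odd. Let $c_K\in H^*(K)$ be the product of the Bocksteins
of the nonzero elements of $H^1(K)$. Its image in $S(K^*)$ is a product of
nonzero linear forms.

In the two classical results below, $Y$ is a finite-dimensional separable
metrizable space.

\begin{lemma}[Floyd \cite{fl}; see {\cite[III.7.9--7.10]{br}}]\label{floyd}
If $C=\Z/p$ acts on $Y$ and $\chi(Y;\Fp)$ is defined, then $\chi(Y^C;\Fp)$ is
defined and congruent to $\chi(Y;\Fp)$ modulo $p$.
\end{lemma}

\begin{lemma}[Localization; {\cite[Theorem 4.2]{qu}}, {\cite[Chapter III]{hs}}]
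\label{loc}
If an elementary abelian $p$-group $K$ acts on $Y$, then the restriction
$H_K^*(Y)\to H_K^*(Y^K)$ becomes an isomorphism when $c_K$ is inverted.
\end{lemma}

By the five lemma, Lemma \ref{loc} also holds for pairs.

Given a manifold $M$ and a point $x\in M$, let $X=M\cup\{\infty\}$ be the
one-point compactification, with $\infty$ isolated if $M$ is compact. For a
group $K$ acting on $M$ and fixing $x$, put
\[
L=(X,X\setminus\{x\}),\qquad L^K=(X^K,X^K\setminus\{x\}).
\]

\begin{lemma}\label{local}
Let $M^r$ be connected, without boundary and orientable over $\Fp$. Let an
elementary abelian $p$-group $K$ act on $M$ and fix $x$. Then $H^*(L^K)$ is
one-dimensional. If $K$ acts nontrivially, the degree $d(K)$ in which it lies
is less than $r$.
\end{lemma}

\begin{proof}
Inclusions of pairs give a commutative square
\[
\begin{array}{ccc}
H_K^*(L)&\longrightarrow&H_K^*(X,\infty)\\
\downarrow&&\downarrow\\
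H^*(K)\otimes H^*(L^K)&\longrightarrow&H^*(K)\otimes H_c^*(M^K),
\end{array}
\]
whose vertical arrows become isomorphisms when $c_K$ is inverted. By excision,
$H^*(L)$ is one-dimensional and lies in degree $r$. So $H_K^*(L)$ is free of
rank one by $(*)$, and comparing ranks in the left column gives
$\dim H^*(L^K)=1$.

Since $H^j(X,\infty)=H_c^j(M)$ vanishes for $j>r$, the spectral sequence has an
edge map $H_K^{i+r}(X,\infty)\to H^i(K;H_c^r(M))$. Its composite with the top
arrow is an isomorphism, because $H^r(L)\to H_c^r(M)$ is one. Thus the top
arrow is injective, and it stays injective when $c_K$ is inverted. The bottom
arrow is therefore nonzero, so $H_c^{d(K)}(M^K)\neq0$.

If $K$ acts nontrivially, then $M\setminus M^K$ is a nonempty open set, so
$H_c^r(M\setminus M^K)\to H_c^r(M)$ is onto. The exact sequence of the closed
subset $M^K$ then gives $H_c^j(M^K)=0$ for all $j\geq r$. Hence $d(K)<r$.
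\end{proof}

\begin{theorem}\label{bound}
Let $M^r$ be a connected manifold with $\chi(M;\Fp)\not\equiv0\bmod p$. If a
finite abelian $p$-group $A$ acts effectively on $M$, then $\delta(A)\leq r$.
\end{theorem}

\begin{proof}
The interior of $M$ is invariant, dense and homotopy equivalent to $M$, so we
may assume that there is no boundary. Applying Lemma \ref{floyd} along a
composition series of $A$ gives $\chi(M^A;\Fp)\not\equiv0\bmod p$. Hence $A$
fixes a point $x$. This is the only use of the Euler characteristic. If $M$ is
not orientable over $\Fp$, then $p$ is odd, and the canonical lift of the
action to the orientation cover fixes both points over $x$. So we may also
assume that $M$ is orientable over $\Fp$.

Let $E=\{g\in A:g^p=1\}$. For each subgroup $K\leq E$, the group $A$ acts on
$L^K$. By Lemma \ref{local} and $(*)$, the module $H_A^*(L^K)$ is free on one
generator $\tau_K$ of degree $d(K)$. Likewise $H_A^*(L)$ is free on a generator
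$\tau$ of degree $r$. Write
\[
\tau|_{L^K}=e_K\,\tau_K,\qquad e_K\in H^{r-d(K)}(A),
\]
and let $P_K\in S(E^*)$ be the image of $e_K|_E$. These homogeneous polynomials
have two properties.
\begin{enumerate}
\item[(i)] $P_K$ divides $P_E$. Indeed, restriction from $L$ to $L^E$ factors
through $L^K$, so $e_K$ divides $e_E$.
\item[(ii)] $P_K|_K$ is a nonzero scalar times a product of nonzero linear
forms on $K$. Indeed, by $(*)$ the images of $\tau$ and $\tau_K$ generate
$H_K^*(L)$ and $H_K^*(L^K)$. By Lemma \ref{loc}, $e_K|_K$ becomes a unit when
$c_K$ is inverted. So it divides a power of $c_K$, and unique factorization in
$S(K^*)$ applies.
\end{enumerate}

By (ii) for $K=E$, we have $P_E=\ell_1\cdots\ell_s$ up to a nonzero scalar,
where the $\ell_i$ are nonzero linear forms on $E$. Since $e_E$ has degree at
most $r$, we have $s\leq r$ if $p=2$, and $2s\leq r$ if $p$ is odd.

\emph{The forms $\ell_i$ span $E^*$.} To see this, let $K\leq E$ have order
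$p$. The action is effective, so $d(K)<r$ and $P_K$ has positive degree. By
(i), some $\ell_i$ divides $P_K$, and by (ii) this $\ell_i$ is nonzero on $K$.
Thus the common kernel of the $\ell_i$ is trivial.

If $p$ is odd, it follows that $\delta(A)=2\dim E\leq2s\leq r$.

Suppose that $p=2$. Write $A=C_1\times\dots\times C_{a+b}$, with $C_j$ cyclic
of order at least $4$ for $j\leq a$ and of order $2$ for $j>a$. Let
$u_1,\dots,u_{a+b}$ be the corresponding coordinates on $E$. For $j\leq a$,
restriction from $C_j$ to its subgroup of order $2$ is zero in odd degrees.
Since $P_E$ is restricted from $A$, the K\"unneth formula shows that only even
powers of $u_j$ occur in it. If $P_E=\ell Q$, where $\ell$ is a linear form
involving $u_j$, then
\[
0=\frac{\partial P_E}{\partial u_j}=Q+\ell\,\frac{\partial Q}{\partial u_j},
\]
so $\ell$ divides $Q$. Thus each $\ell_i$ that involves one of $u_1,\dots,u_a$
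is a repeated factor. Choose a basis of $E^*$ among the $\ell_i$. At least $a$
of its $a+b$ members are of this kind, so $\delta(A)=2a+b\leq s\leq r$.
\end{proof}

We turn to the free group, with $n\geq3$. Automorphisms are composed as
functions. Call an automorphism a \emph{transvection} if, for some basis
$b_1,\dots,b_n$, it sends $b_1$ to $b_1b_2$ and fixes the other $b_i$. Any two
transvections are conjugate in $\mathrm{Aut}(F_n)$. They are even conjugate in
$\SAut(F_n)$, because the inversion of $b_3$ has determinant $-1$ and commutes
with the transvection just described.

Fix a basis $a_1,\dots,a_n$. For $i\neq j$, let $\rho_{ij}$ and $\lambda_{ij}$
send $a_i$ to $a_ia_j$ and to $a_ja_i$ respectively, fixing the other basis
elements. Both are transvections; for $\lambda_{ij}$, use a basis beginning
with $a_i^{-1},a_j^{-1}$. By Nielsen's theorem they generate $\SAut(F_n)$ (see
\cite{ger}). Hence \emph{a homomorphism of $\SAut(F_n)$ that kills one
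transvection is trivial}.

\begin{lemma}\label{quot}
Let $n\geq3$ and $p\in\{2,3\}$. The image of any nontrivial homomorphism $f$
defined on $\SAut(F_n)$ contains a finite abelian $p$-group $A$ with
$\delta(A)\geq n-1$.
\end{lemma}

\begin{proof}
Put $m=[n/2]$, and let $q=3$ if $p=3$ and $q=4$ if $p=2$. For $1\leq i\leq m$,
define $R_i\in\SAut(F_n)$ by
\[
a_{2i-1}\mapsto a_{2i},\qquad
a_{2i}\mapsto
\begin{cases}(a_{2i-1}a_{2i})^{-1}&\text{if }q=3,\\
a_{2i-1}^{-1}&\text{if }q=4,\end{cases}
\]
with the other basis elements fixed. Each $R_i$ has order $q$, and together
they generate a group $T\cong(\Z/q)^m$.

\emph{If $t=R_1^{k_1}\cdots R_m^{k_m}$ lies in $\ker f$, then no $k_i$ is
$\pm1$ modulo $q$.} Otherwise, after renumbering and possibly inverting $t$, we
may assume that $k_1=1$. Then $t(a_1)=a_2$, and $t$ preserves
$\langle a_1,a_2\rangle$ and $\langle a_3,\dots,a_n\rangle$. So
$t^{-1}\rho_{12}t$ preserves $\langle a_1,a_2\rangle$ and fixes
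$a_1,a_3,\dots,a_n$. It therefore commutes with $\rho_{31}$, and so
$f(\rho_{12})$ commutes with $f(\rho_{31})$. But
\[
\rho_{12}\rho_{31}=\rho_{31}\rho_{32}\rho_{12},
\]
as both sides send $a_1$ to $a_1a_2$ and $a_3$ to $a_3a_1a_2$, and fix the
other basis elements. Thus $f(\rho_{32})=1$, a contradiction.

If $p=3$, this says that $f$ is injective on $T$, and $A=f(T)$ has
$\delta(A)=2m\geq n-1$.

If $p=2$, it says that each $t\in T\cap\ker f$ is a product of some of the
$R_i^2$, and so sends each $a_j$ to $a_j^{\pm1}$. There are two cases.

Suppose first that no such $t$ both inverts a basis element and fixes another.
Then either $f$ is injective on $T$, or $n=2m$ and $T\cap\ker f$ is generated
by $(R_1\cdots R_m)^2$. Accordingly $A=f(T)$ is $(\Z/4)^m$ with
$\delta(A)=2m\geq n-1$, or it is $(\Z/4)^{m-1}\times\Z/2$ with
$\delta(A)=2m-1=n-1$.

Suppose instead that some $t\in T\cap\ker f$ fixes $a_i$ and inverts $a_j$.
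Then $t\rho_{ij}t^{-1}=\rho_{ij}^{-1}$, so $f(\rho_{ij})^2=1$. By conjugacy,
$f$ kills the square of every transvection. Now
$\rho_{21},\dots,\rho_{n1}$ commute, and for each nonempty
$I\subseteq\{2,\dots,n\}$ the product $\prod_{k\in I}\rho_{k1}$ is a
transvection. To see this, pick $h\in I$ and replace $a_k$ by $a_ka_h^{-1}$ in
the basis for all other $k\in I$. So $f$ kills none of these products, and
$f(\rho_{21}),\dots,f(\rho_{n1})$ generate a group $A\cong(\Z/2)^{n-1}$, with
$\delta(A)=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=0$, then $M$ is a point. Otherwise $n\geq3$. Choose $p\in\{2,3\}$ not
dividing $\chi(M)$. If the action were nontrivial, Lemma \ref{quot} would give
a finite abelian $p$-group $A\leq\mathrm{Homeo}(M)$ with $\delta(A)\geq n-1$.
Theorem \ref{bound} would then give $n-1\leq r$, contrary to the hypothesis.
\end{proof}

\begin{remark}
For even $n\geq4$ and $p=3$, the group found in Lemma \ref{quot} has
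$\delta(A)=n$. So if $n\geq4$ is even and $3\nmid\chi(M)$, the conclusion of
Theorem \ref{main} already holds for $n>r$. For mod $3$ acyclic manifolds this
is due to Bridson and Vogtmann \cite{bv}.
\end{remark}

\end{document}
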